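\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Barycenters without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zhu proved that the Gaussian Poincar\'e inequality persists along
the Wasserstein geodesic between two strongly log-concave measures, and
asked for an extension to barycenters. We show that it fails for
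barycenters with any constant. Three measures in the plane, two of them
Gaussian, can have a barycenter with arbitrarily large Poincar\'e
constant. In $\R^n$, the barycenter can nearly split into two halves at
distance of order $\sqrt n$. With five measures, its support can be
disconnected.
\end{abstract}

\maketitle

\section{Introduction}

Measures that are more log-concave than the Gaussian inherit many of its
properties, with the same constants. This principle underlies a large
part of the theory of functional inequalities and concentration of measure
\cite{BL76,Caf00,BGL14}. It is much less clear which of these properties
survive when several such measures are averaged by optimal transportation,
as this operation does not preserve log-concavity. The present paper
addresses this question for the Poincar\'e inequality.

Call a probability measure $\mu(dx)=e^{-H(x)}dx$ on $\R^n$ \emph{strongly
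log-concave} if $H(x)-|x|^2/2$ is convex, where $H$ may take the value
$+\infty$. Denote by $C_P(\mu)$ the smallest $C\in[0,\infty]$ such that
$$
	\Var_\mu(f)\le C\int|\nabla f|^2\,d\mu
$$
for all Lipschitz functions $f$. The standard Gaussian measure $\gamma_n$
has $C_P(\gamma_n)=1$, and every strongly log-concave measure has
$C_P(\mu)\le1$ \cite{BL76}. Given measures $\mu_1,\ldots,\mu_k$ and
positive weights with $\lambda_1+\cdots+\lambda_k=1$, their
\emph{Wasserstein barycenter} \cite{AC11} is the measure $\mu$ that
minimizes
$$
	\lambda_1W_2(\mu,\mu_1)^2+\cdots+\lambda_kW_2(\mu,\mu_k)^2.
$$
When $k=2$, the barycenters trace out the geodesic from $\mu_1$ to $\mu_2$,
that is, McCann's displacement interpolation \cite{McC97}.

Even geodesics can leave the class of log-concave measures: Santambrogio
and Wang \cite{SW16} showed that they need not preserve convexity of the
support. Nonetheless, Han and Zhu \cite{HZ26} recently proved that
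\begin{equation}
\label{eq:hz}
	C_P(\mu)\le1
\end{equation}
for every $\mu$ on the geodesic between two strongly log-concave measures.
This answered a question of Aishwarya and Rotem \cite{AR23}, and yields a
Gaussian Brunn--Minkowski inequality for convex sets without symmetry.
The result was extended to Talagrand's transportation inequality by
Gozlan, Malamut, and Waldspurger \cite{GMW26}. The problem of extending
\eqref{eq:hz} to barycenters of more than two measures was raised in
\cite[Question 1.7]{HZ26}. It was taken up by Ammari \cite[\S1.1]{Amm26},
who observed that such an extension would imply a Brunn--Minkowski
inequality for several sets, which he proved by other means.

There are good reasons to expect \eqref{eq:hz} for all $k$. It holds in
dimension one, it holds when all the measures are Gaussian, and the
Poincar\'e inequality with constant one always holds for linear functions
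$f$. We will show, however, that it fails as soon as $n\ge2$ and $k\ge3$,
and that no larger constant can replace it.

\subsection{Barycenters and dependence}

The barycenter is the law of $\sum_i\lambda_iY_i$, where the variables
$Y_i\sim\mu_i$ are coupled so as to maximize $\E|\sum_i\lambda_iY_i|^2$
\cite{KS94,GS98,AC11}. To see what is special about $k\ge3$, suppose for
the moment that each $\mu_i$ lives on a line in the plane, so that each
$Y_i$ is described by a single real variable. For two lines that are not
perpendicular, the optimal coupling is monotone. For three lines, of which
two are nearly parallel and the third is nearly perpendicular to them, the
problem takes the form
\begin{equation}
\label{eq:mix}
	\text{minimize}\quad\E|W-U-\delta V|^2
\end{equation}
over all couplings of three given laws, where $\delta$ is small. Problems
of this kind are familiar from the theory of joint mixability \cite{WW16}.

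Let $U$ and $V$ be standard Gaussian, and choose for $W$ the law of
$U+\delta g(U)$. Here $g$ is a smooth function such that $g(U)$ is nearly
Gaussian; it need not be monotone, and may oscillate as much as we like.
For small $\delta$ the law of $W$ is a tiny perturbation of the Gaussian,
so log-concavity places no restriction on $g$. Yet this perturbation
determines the coupling: we will see that every minimizer of
\eqref{eq:mix} satisfies $V\approx g(U)$.

\subsection{Three measures}

It follows that an arbitrary dependence structure can be hidden in a
single, almost Gaussian, measure. This is the content of our main result.

\begin{mthm}[informal statement]
Let $U,V$ be standard Gaussian variables with any joint law, and let
$t=\lambda_1+\lambda_2$. Then the law of $(tU,(1-t)V)$ is a limit of
barycenters of three strongly log-concave measures in the plane, two of
which are Gaussian.
\end{mthm}

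A precise version, valid in higher dimension, is proved in section
\ref{sec:three}. In section \ref{sec:app} we deduce that in $\R^n$ the
barycenter of three measures can give mass arbitrarily close to
$\frac12$ to each of two sets at distance $c\sqrt n$. The order $\sqrt n$
is the largest possible. Thus barycenters satisfy no uniform Poincar\'e
inequality in any fixed dimension $n\ge2$, and no dimension-free
concentration inequality for Lipschitz functions. As Talagrand's
inequality and the logarithmic Sobolev inequality imply the Poincar\'e
inequality \cite{OV00}, these fail as well.

\subsection{A disconnected barycenter}

The above examples show that the Poincar\'e constant is unbounded. In
section \ref{sec:five} we show that it can be infinite: the barycenter of
five strongly log-concave measures in the plane can have disconnected
support. This construction is independent of the first. It starts from a
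measure on two parallel lines whose projections in five directions are
log-concave, and uses a quartic polynomial as a dual certificate. The link
between barycenters and the reconstruction of a measure from its
projections is also the theme of \cite{DGS23}.

\section{Barycenters of three measures}
\label{sec:three}

\subsection{Setting and main result}

All measures in this paper have finite second moments, and weights are
always positive with sum one. We write $\|X\|:=(\E|X|^2)^{1/2}$. When the
$\mu_i$ have densities, their barycenter exists and is unique \cite{AC11}.
The following description is standard, and we include its short proof.

\begin{lem}
\label{lem:coupling}
The barycenter $\mu$ is the law of $\bar Y:=\sum_i\lambda_iY_i$ for a
coupling $Y_i\sim\mu_i$ that maximizes $\E|\bar Y|^2$ among all couplings.
\end{lem}

\begin{proof}
Let $X\sim\mu$, and choose each $Y_i$ to be optimally coupled with $X$.
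With $M:=\sum_i\lambda_i\E|Y_i|^2$, we have
$$
	\sum_i\lambda_iW_2(\mu,\mu_i)^2=
	\E|X-\bar Y|^2+M-\E|\bar Y|^2.
$$
Any other coupling $Y_i'\sim\mu_i$ satisfies
$\sum_i\lambda_iW_2(\Law(\bar Y'),\mu_i)^2\le M-\E|\bar Y'|^2$. Minimality
of $\mu$ therefore gives $\E|\bar Y'|^2\le\E|\bar Y|^2-\E|X-\bar Y|^2$.
This proves that the coupling is maximal, and the choice $Y'=Y$ shows that
$X=\bar Y$.
\end{proof}

We will use three elementary properties without further comment. Dilating
all the $\mu_i$ by a common factor dilates the barycenter by that factor.
Repeating a measure, and dividing its weight among the copies, does not
change the barycenter. Finally, the barycenter of the measures
$\mu_i\otimes\gamma_d$ is $\mu\otimes\gamma_d$, because $W_2^2$ is at
least the sum of its values on the two marginals, with equality for
product measures.

\begin{defn}
A coupling of $\gamma_m$ with itself is a \emph{gradient coupling} if it
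is a $W_2$-limit of laws of pairs $(U,\nabla\varphi(U))$, where
$U\sim\gamma_m$ and $\varphi\in C_c^\infty(\R^m)$.
\end{defn}

No convexity is required of $\varphi$. We will see in section
\ref{sec:app} that for $m=1$ every coupling is a gradient coupling.

\begin{thm}
\label{thm:main}
Fix weights $\lambda_1,\lambda_2,\lambda_3$, and let
$t:=\lambda_1+\lambda_2$. Let $\pi$ be a gradient coupling on
$\R^m\times\R^m$, and let $\pi_t$ be its image under
$(u,v)\mapsto(tu,(1-t)v)$. For every $\varepsilon>0$, there are strongly
log-concave measures $\mu_1,\mu_2,\mu_3$ on $\R^{2m}$ with smooth positive
densities whose barycenter $\mu$ satisfies
$$
	W_2(\mu,\pi_t)\le\varepsilon.
$$
Moreover, $\mu_2$ and $\mu_3$ are Gaussian, and $\mu_1$ has a density with
values in $[1-\varepsilon,1+\varepsilon]$ with respect to a Gaussian
measure.
\end{thm}

The proof occupies the rest of this section.

\subsection{The three measures}

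Fix $\eta\in(0,1]$, and choose $\varphi\in C_c^\infty(\R^m)$ so that
\begin{equation}
\label{eq:phi}
	W_2\big(\pi,\Law(U,\nabla\varphi(U))\big)\le\eta,
	\qquad U\sim\gamma_m.
\end{equation}
The construction depends on one further parameter $s>0$. Asymptotic
notation refers to $s\downarrow0$, with $m$, $\lambda_i$, $\eta$ and
$\varphi$ held fixed. Set
$$
	\kappa:=\lambda_1\lambda_2-s^2,\qquad
	\delta:=\frac{\lambda_3s}{\kappa},\qquad
	T(u):=u+\delta\nabla\varphi(u).
$$
We take $s$ so small that $\kappa\ge\lambda_1\lambda_2/2$ and that the
operator norm of $\delta\nabla^2\varphi$ is at most $\frac12$ everywhere.
Then $\delta$ is of order $s$, and $T$ is a diffeomorphism of $\R^m$.

Let $W$ have the law $T_\#\gamma_m$, and let $U,V,G_1,G_2,G_3$ have the
law $\gamma_m$. Assume that each of the pairs $(W,G_1)$, $(U,G_2)$,
$(V,G_3)$ consists of independent variables. We define $\nu_i$ to be the
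law of $Y_i\in\R^m\times\R^m$, where
\begin{equation}
\label{eq:Y}
	Y_1:=\Big(W,\frac{s}{\lambda_1}W+s^3G_1\Big),\quad
	Y_2:=\Big(U,-\frac{s}{\lambda_2}U+s^3G_2\Big),\quad
	Y_3:=(s^3G_3,V).
\end{equation}
The terms $s^3G_i$ serve only to give the measures densities. Note that
$\nu_2$ and $\nu_3$ are Gaussian.

\begin{lem}
\label{lem:lc}
We have $\nu_i(dy)=e^{-H_i(y)}dy$ with $H_i$ smooth and
$\nabla^2H_i\ge(1-o(1))I$. The density of $\nu_1$ with respect to a
suitable Gaussian measure is $1+o(1)$ uniformly.
\end{lem}

\begin{proof}
The density of $W$ with respect to $\gamma_m$ is $e^{-h}$, where
$$
	h(T(u))=\tfrac12|u|^2-\tfrac12|T(u)|^2
	+\log\det(I+\delta\nabla^2\varphi(u)).
$$
The map $T$ is the identity outside the compact support of $\varphi$, and
converges to the identity with all its derivatives. Thus $h$ and its first
two derivatives tend to zero uniformly. Each $Y_i$ is the image of the
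corresponding pair $(W,G_1)$, $(U,G_2)$, $(V,G_3)$ under an invertible
linear map $M_i$ with operator norm $1+o(1)$. Such a map replaces the
Hessian $A$ of the potential by $M_i^{-*}AM_i^{-1}$, and does not change
the range of a ratio of densities. Both claims follow.
\end{proof}

As the maps $M_i$ are invertible, every coupling of $\nu_1,\nu_2,\nu_3$ is
of the form \eqref{eq:Y} for some joint law of the three pairs. We now
identify the quantity that the barycenter optimizes.

\begin{lem}
\label{lem:cost}
There is a constant $C_s$ such that, uniformly over all couplings,
$$
	\E|\bar Y|^2=C_s-\kappa\,\E|W-U-\delta V|^2+O(s^3).
$$
\end{lem}

\begin{proof}
By \eqref{eq:Y} and the triangle inequality,
\begin{equation}
\label{eq:Z}
	\|\bar Y-Z\|\le s^3\sqrt m,\qquad
	Z:=\big(\lambda_1W+\lambda_2U,\ \lambda_3V+s(W-U)\big).
\end{equation}
As $\|Z\|=O(1)$, we have $\E|\bar Y|^2=\E|Z|^2+O(s^3)$. The cross terms in
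$|Z|^2$ are
$$
	2(\lambda_1\lambda_2-s^2)\langle W,U\rangle
	+2\lambda_3s\langle V,W-U\rangle
	=2\kappa\big(\langle W,U\rangle+\delta\langle V,W-U\rangle\big),
$$
and these are also the cross terms in $-\kappa|W-U-\delta V|^2$. The other
terms are multiples of $|W|^2$, $|U|^2$ and $|V|^2$, whose expectations do
not depend on the coupling.
\end{proof}

\subsection{Rigidity}

The next lemma is the key step. It shows that a coupling that makes
$W-U-\delta V$ small has almost no freedom in its choice of $V$. The first
half of its proof is the usual stability estimate for Lipschitz optimal
maps, cf.\ \cite{Gig11}. What matters here is that the resulting bound
does not depend on $\delta$ or on $\varphi$.

\begin{lem}
\label{lem:rigid}
Let $U,V\sim\gamma_m$ and $W\sim T_\#\gamma_m$ satisfy
$\|W-U-\delta V\|\le2\delta\eta$. Then
$$
	\|V-\nabla\varphi(U)\|\le7m^{1/4}\sqrt\eta.
$$
\end{lem}

\begin{proof}
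We have $T=\nabla\Psi$ for $\Psi(u):=\frac12|u|^2+\delta\varphi(u)$. The
function $\Psi$ is convex with $\nabla^2\Psi\le2I$, so its Legendre
transform satisfies $\nabla^2\Psi^*\ge\frac12I$. Hence
$$
	\Psi^*(W)\ge\Psi^*(T(U))+\langle U,W-T(U)\rangle+
	\tfrac14|W-T(U)|^2.
$$
The variables $W$ and $T(U)$ have the same law. Taking expectations, we
obtain
$$
	\|W-T(U)\|^2\le4\,\E\langle U,T(U)-W\rangle
	=2\big(\|W-U\|^2-\|T(U)-U\|^2\big).
$$
In terms of $D:=(W-U)/\delta$, this reads
$$
	\|D-\nabla\varphi(U)\|^2\le
	2\big(\|D\|^2-\|\nabla\varphi(U)\|^2\big).
$$
By assumption $\|D-V\|\le2\eta$, so $\|D\|\le\sqrt m+2\eta$. On the other
hand, the second marginal of $\pi$ is $\gamma_m$, so \eqref{eq:phi} gives
$\|\nabla\varphi(U)\|\ge\sqrt m-\eta\ge0$. Therefore
$$
	\|D-\nabla\varphi(U)\|^2\le6\eta(2\sqrt m+\eta)\le18\eta\sqrt m.
$$
It remains to note that
$2\eta+\sqrt{18}\,m^{1/4}\sqrt\eta\le7m^{1/4}\sqrt\eta$.
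\end{proof}

\subsection{End of proof}

By \eqref{eq:phi}, there is a coupling of $U,V\sim\gamma_m$ with
$\|V-\nabla\varphi(U)\|\le\eta$. Setting $W=T(U)$ and choosing the $G_i$
independently, we obtain a coupling of $\nu_1,\nu_2,\nu_3$ for which
$\|W-U-\delta V\|\le\delta\eta$.

From now on, consider instead the maximizing coupling of Lemma
\ref{lem:coupling}, so that $\nu:=\Law(\bar Y)$ is the barycenter of
$\nu_1,\nu_2,\nu_3$. Comparing the two couplings by means of Lemma
\ref{lem:cost} gives
$$
	\E|W-U-\delta V|^2\le\delta^2\eta^2+O(s^3)\le4\delta^2\eta^2
$$
for small $s$, as $\delta$ is of order $s$. In particular
$\|W-U\|=O(s)$, and \eqref{eq:Z} yields
$$
	\|\bar Y-(tU,(1-t)V)\|=O(s).
$$
Combining this with Lemma \ref{lem:rigid} and \eqref{eq:phi}, we conclude
that
$$
	W_2(\nu,\pi_t)\le7m^{1/4}\sqrt\eta+\eta+O(s).
$$
By Lemma \ref{lem:lc}, we can dilate the $\nu_i$ by a common factor
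$1-o(1)$ to obtain strongly log-concave measures $\mu_i$. This moves the
barycenter by $o(1)$ in $W_2$. Theorem \ref{thm:main} follows by choosing
first $\eta$ and then $s$ sufficiently small. \qed

\section{The Poincar\'e and concentration inequalities}
\label{sec:app}

To apply Theorem \ref{thm:main}, we need a supply of gradient couplings.
In this section we exhibit enough of them to settle the question of the
introduction.

\subsection{The plane}

When $m=1$, the gradient condition is no restriction at all.

\begin{cor}
\label{cor:plane}
For $m=1$, Theorem \ref{thm:main} holds for every coupling $\pi$ of
$\gamma_1$ with itself.
\end{cor}

\begin{proof}
Let $(U,V)\sim\pi$, and partition $\R$ into intervals of length $\eta$. On
each interval $J$, let $g$ be the increasing map that sends the
conditional law of $U$ given $U\in J$ to the conditional law of $V$ given
$U\in J$. Then $(U,g(U))$ and $(U,V)$ can be coupled so that their second
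coordinates agree and their first coordinates lie in the same interval.
Their laws are thus at distance at most $\eta$.

It remains to approximate $g$ in $L^2(\gamma_1)$ by derivatives of
functions in $C_c^\infty(\R)$. First approximate $g$ by some
$h\in C_c^\infty(\R)$. Then subtract from $h$ a bump function with the
same Lebesgue integral, translated so far from the origin that its norm in
$L^2(\gamma_1)$ is negligible. The result has a compactly supported
primitive.
\end{proof}

\begin{example}
Let $\Phi$ be the Gaussian distribution function, and define $V$ by
$\Phi(V)=\Phi(U)+\frac12$ modulo one. The interval between $U$ and $V$ has
Gaussian measure $\frac12$, so its length is at least $2\Phi^{-1}(\frac34)$.
Moreover, $V-U$ takes each sign with probability $\frac12$. Thus $\pi_t$
is divided equally between two half-planes at positive distance. By
Corollary \ref{cor:plane}, even a one-dimensional marginal of a barycenter
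can have arbitrarily large Poincar\'e constant.
\end{example}

\subsection{Separated sets}

In high dimension, the two halves can be much further apart.

\begin{thm}
\label{thm:sep}
Let $n\ge2$ and $k\ge3$, and fix weights $\lambda_1,\ldots,\lambda_k$. For
every $\varepsilon>0$, there are strongly log-concave measures
$\mu_1,\ldots,\mu_k$ on $\R^n$ with smooth positive densities, all but one
of them Gaussian, and open sets $A,B\subset\R^n$ such that the barycenter
$\mu$ satisfies
$$
	\mu(A)\ge\tfrac12-\varepsilon,\qquad
	\mu(B)\ge\tfrac12-\varepsilon,\qquad
	\dist(A,B)\ge\tfrac13\lambda_k(1-\lambda_k)\sqrt n.
$$
\end{thm}

\begin{proof}
By taking $\mu_2=\cdots=\mu_{k-1}$, we may assume that $k=3$. Let
$m:=\lfloor n/2\rfloor\ge n/3$. We work in $\R^{2m}$, and add a Gaussian
factor at the end if $n$ is odd.

Let $U\sim\gamma_m$, and let $r$ be the median of $|U|$. Markov's
inequality gives
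$$
	\mathbf{P}[|U|^2\le m/10]\le
	e^{9m/20}\,\E e^{-9|U|^2/2}=(e^{9/10}/10)^{m/2}<\tfrac12,
$$
so that $r^2>n/30$. Define $\sigma(\rho):=1$ for $\rho\le r$ and
$\sigma(\rho):=-1$ for $\rho>r$, and set $V:=\sigma(|U|)U$. Then
$V\sim\gamma_m$, because the map $u\mapsto\sigma(|u|)u$ acts on each
centered sphere as plus or minus the identity.

We claim that the law $\pi$ of $(U,V)$ is a gradient coupling. Choose
$\sigma_j\in C_c^\infty((0,\infty))$ with $|\sigma_j|\le1$ and
$\sigma_j\to\sigma$ almost everywhere, and let
$$
	\varphi_j(u):=-\int_{|u|}^\infty\rho\,\sigma_j(\rho)\,d\rho.
$$
Then $\varphi_j\in C_c^\infty(\R^m)$, and
$\nabla\varphi_j(U)=\sigma_j(|U|)U$ converges to $V$ in $L^2$.

Let $t:=1-\lambda_3$, and let $f$ be the distance to the subspace
$\{(tu,(1-t)u):u\in\R^m\}$. Half of the mass of $\pi_t$ lies on this
subspace. The other half lies at points $(tu,-(1-t)u)$ with $|u|>r$, where
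$$
	f=\frac{2t(1-t)|u|}{\sqrt{t^2+(1-t)^2}}\ge
	d_0:=2t(1-t)r>\tfrac13t(1-t)\sqrt n.
$$
For sufficiently small $a>0$, the open sets $A:=\{f<a\}$ and
$B:=\{f>d_0-a\}$ are therefore at the required distance, and each has
$\pi_t$-measure $\frac12$. As the measure of an open set is lower
semicontinuous under weak convergence, the conclusion follows from Theorem
\ref{thm:main}.
\end{proof}

We can now determine exactly when \eqref{eq:hz} holds.

\begin{cor}
\label{cor:poincare}
Fix $n,k$ and weights $\lambda_1,\ldots,\lambda_k$. The supremum of
$C_P(\mu)$ over all barycenters $\mu$ of $k$ strongly log-concave measures
on $\R^n$ equals $1$ if $n=1$ or $k\le2$, and equals $+\infty$ otherwise.
\end{cor}

\begin{proof}
The supremum is at least $C_P(\gamma_n)=1$. For $k\le2$, the matching
upper bound is the theorem \eqref{eq:hz} of Han and Zhu. For $n=1$, the
barycenter is the image of $\gamma_1$ under $\sum_i\lambda_iT_i$, where
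$T_i$ is the increasing map that sends $\gamma_1$ to $\mu_i$. Each $T_i$
is $1$-Lipschitz \cite{Caf00}, so again $C_P(\mu)\le1$.

In the remaining cases, take $\mu,A,B$ as in Theorem \ref{thm:sep} with
$\varepsilon<\frac12$. Let $d:=\dist(A,B)$ and
$f:=\min\{\dist(\,\cdot\,,A),d\}$. This function is $1$-Lipschitz, and is
constant on each of the open sets $A$ and $B$. Thus
\begin{equation}
\label{eq:test}
	\Var_\mu(f)\ge\mu(A)\mu(B)d^2\ge(\tfrac12-\varepsilon)^2d^2,
	\qquad
	\int|\nabla f|^2\,d\mu\le2\varepsilon.
\end{equation}
As $d$ is bounded below independently of $\varepsilon$, we conclude by
letting $\varepsilon\downarrow0$.
\end{proof}

\begin{rem}
The order $\sqrt n$ in Theorem \ref{thm:sep} cannot be improved. By Lemma
\ref{lem:coupling} and convexity of the variance, any barycenter of
strongly log-concave measures satisfies
$$
	\Var\langle\bar Y,\theta\rangle\le
	\sum_i\lambda_i\Var\langle Y_i,\theta\rangle\le|\theta|^2.
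$$
Hence $\Var_\mu(f)\le n$ for every $1$-Lipschitz function $f$. By
\eqref{eq:test}, this trivial bound is attained up to a factor that
depends only on the weights. For $k=2$, in contrast, \eqref{eq:hz} gives
$\Var_\mu(f)\le1$.
\end{rem}

\section{A disconnected barycenter}
\label{sec:five}

In the examples of the previous section, a little mass may remain between
$A$ and $B$. With two more measures we can remove it entirely.

\begin{thm}
\label{thm:five}
Let $n\ge2$ and $k\ge5$, and fix weights $\lambda_1,\ldots,\lambda_k$.
There are strongly log-concave measures $\mu_1,\ldots,\mu_k$ on $\R^n$
whose barycenter $\mu$ gives no mass to some slab $\{|x_2|\le a\}$ with
$a>0$, and positive mass to each side of it. In particular,
$C_P(\mu)=\infty$.
\end{thm}

It suffices to consider $n=2$ and $k=5$. We index the measures by
$j\in\{-2,\ldots,2\}$, and use the directions
$$
	\theta_j:=\big(\cos\tfrac{j\pi}{5},\sin\tfrac{j\pi}{5}\big),
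	\qquad
	\sum_j\langle x,\theta_j\rangle\theta_j=\tfrac52x
	\quad(x\in\R^2).
$$
None of these directions is vertical.

\subsection{Two lines with log-concave projections}

Let $h_j:=\tan(j\pi/5)$, so that $0<h_1<0.73$ and $h_1<h_2<3.08$. Let
$S_0,S_1,S_2,X_2$ be independent variables, where $S_1,S_2$ are uniform on
$[-1,1]$, $X_2$ is uniform on $\{-1,1\}$, and $S_0$ has the density
$$
	g(x):=\mathrm{const}\cdot(1-x^2/400)_+^3.
$$
Set $X_1:=S_0+h_1S_1+h_2S_2$ and $X:=(X_1,X_2)$. Then $X$ lies on two
horizontal lines, $\E X=0$, and $|X|\le25$.

\begin{lem}
\label{lem:proj}
Each $\langle X,\theta_j\rangle$ is supported on a compact interval $I_j$.
In the interior of $I_j$ it has a density $e^{-H}$, where $H$ is $C^2$ and
$H''\ge c(1+|H'|)$ for some $c>0$.
\end{lem}

\begin{proof}
We may consider instead the rescaled variable $X_1+h_jX_2$. As
$S_i\pm X_2$ is uniform on $[-2,2]$ for $i=1,2$, this variable has the law
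of $S_0+S$. Here $S$ is independent of $S_0$, is a sum of two independent
centered uniform variables, and satisfies $|S|\le h_1+2h_2<7$. The density
$f(x)=\E g(x-S)$ is thus even and $C^2$. Moreover $f''(0)<0$, since $g''<0$
on $[-7,7]$. It follows that $H:=-\log f$ has $H''(0)>0$.

Recall that if $F\ge0$ is a function on $\R^2$ such that $F^{1/q}$ is
concave on its convex support, then $(\int F(x,y)\,dy)^{1/(q+1)}$ is
concave on its support \cite{Bor75,BL76}. As $g^{1/3}$ is concave on its
support, two applications of this fact show that $f^{1/5}$ is concave on
its support. Equivalently, $H''\ge(H')^2/5$.

In a neighborhood of zero, the desired inequality follows from $H''(0)>0$.
Outside this neighborhood $|H'|$ is bounded away from zero by convexity,
and the inequality follows from $H''\ge(H')^2/5$.
\end{proof}

\subsection{A polynomial certificate}

The two lines are the zero set of
$$
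	p(x):=(x_2^2-1)^2\ge0.
$$
For each $d\le4$, the five polynomials $\langle x,\theta_j\rangle^d$ span
the homogeneous polynomials of degree $d$ on $\R^2$, by the Vandermonde
determinant. There are therefore polynomials $\psi_j$ in one variable such
that $\sum_j\psi_j(\langle x,\theta_j\rangle)=-p(x)$. For $\beta>0$, let
$$
	w_j(z):=z^2+2\beta\psi_j(z),\qquad
	\xi_j:=w_j'(\langle X,\theta_j\rangle),\qquad
	\rho_j:=\Law(\xi_j).
$$
We take $\beta$ so small that $1\le w_j''\le3$ on $[-60,60]$ and
$|w_j'|\le60$ on $[-25,25]$. Then $\rho_j$ has a positive density in the
interior of the interval $K_j:=w_j'(I_j)\subseteq[-60,60]$. The potential
$\tilde H$ of this density satisfies $\tilde H\circ w_j'=H+\log w_j''$,
where $H$ is as in Lemma \ref{lem:proj}. Differentiating twice gives
\begin{align*}
	(w_j'')^2\,\tilde H''\circ w_j'
	&=H''+(\log w_j'')''-
	\frac{w_j'''}{w_j''}\big(H'+(\log w_j'')'\big)\\
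	&\ge(c-C\beta)(1+|H'|),
\end{align*}
with $C$ independent of $\beta$. We now fix $\beta$ so small that also
$C\beta\le c/2$. Then
\begin{equation}
\label{eq:tilt}
	\tilde H''\ge c/18.
\end{equation}

For $y\in\prod_jK_j$, define
$$
	b(y):=\frac15\sum_jy_j\theta_j,\qquad
	u_j(y_j):=\frac15\max_{|z|\le60}\{zy_j-w_j(z)\}.
$$

\begin{lem}
\label{lem:cert}
For all $y\in\prod_jK_j$, we have
\begin{equation}
\label{eq:cert}
	\tfrac12|b(y)|^2+\tfrac{2\beta}{5}\,p(b(y))\le\sum_ju_j(y_j).
\end{equation}
Moreover, $b(\xi)=X$ and $\frac12|b(\xi)|^2=\sum_ju_j(\xi_j)$. In
particular, $\xi$ maximizes $\E|b(\xi)|^2$ among all couplings of the
$\rho_j$.
\end{lem}

\begin{proof}
By the choice of $\psi_j$,
\begin{equation}
\label{eq:w}
	\frac15\sum_jw_j(\langle x,\theta_j\rangle)=
	\tfrac12|x|^2-\tfrac{2\beta}{5}\,p(x).
\end{equation}
Let $x:=b(y)$, so that $|x|\le60$. Then
$$
	|x|^2=\frac15\sum_jy_j\langle x,\theta_j\rangle\le
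	\sum_ju_j(y_j)+\frac15\sum_jw_j(\langle x,\theta_j\rangle),
$$
which together with \eqref{eq:w} proves \eqref{eq:cert}. Next, both $p$
and $\nabla p$ vanish at $X$. Taking the gradient of \eqref{eq:w} at $X$
therefore gives $b(\xi)=X$. As $w_j$ is convex on $[-60,60]$, the maximum
that defines $u_j(\xi_j)$ is attained at $z=\langle X,\theta_j\rangle$.
Thus \eqref{eq:cert} is an equality at $y=\xi$. The last claim follows by
integrating \eqref{eq:cert}.
\end{proof}

\subsection{Thickening the lines}

It remains to give the measures densities in the plane without filling in
the gap. Let $G$ be a standard Gaussian variable conditioned on
$|G|\le1$, independent of $\xi$. For $\tau\in(0,1]$, let
$$
	\rho_j^\tau:=\Law(\xi_j\theta_j+\tau G\theta_j^\perp),
$$
where $\theta_j^\perp$ is a unit vector orthogonal to $\theta_j$. The
support of $\rho_j^\tau$ is a rectangle $K_j^\tau$ that contains the
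segment $K_j\theta_j$. Weak convergence of the barycenters as
$\tau\downarrow0$ would not suffice for our purposes, so we will show
instead that the dual potentials converge.

We use the duality theorem for multimarginal transportation
\cite{Kel84,GS98} in the following form. Given measures with compact
supports $L_j$ and a continuous function $F$ on $\prod_jL_j$, there are
continuous functions $v_j$ on $L_j$ such that
$$
	v_j(y_j)=\max_{(y_l)_{l\ne j}}
	\bigg\{F(y)-\sum_{l\ne j}v_l(y_l)\bigg\},
$$
and such that $\sum_jv_j(y_j)=F(y)$ on the support of every coupling that
maximizes $\E F$.

\begin{lem}
\label{lem:gap}
If $\tau$ is sufficiently small, then for every coupling
$Y_j\sim\rho_j^\tau$ that maximizes $\E|\sum_jY_j|^2$, the second
coordinate of $\frac15\sum_jY_j$ almost surely has modulus greater than
$\frac12$.
\end{lem}

\begin{proof}
Suppose not. Then along a sequence $\tau\downarrow0$ there is a point
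$y^\tau$ in the support of a maximizing coupling such that the second
coordinate of $\frac15\sum_jy_j^\tau$ has modulus at most $\frac12$.

Let $v_j^\tau$ be dual potentials for $F(y):=\frac12|\frac15\sum_jy_j|^2$.
By the formula above, they are Lipschitz uniformly in $\tau$. Their sum
equals $F$ at $y^\tau$, so after adding constants with sum zero we may
assume that they are uniformly bounded. Passing to a subsequence, the
functions $z\mapsto v_j^\tau(z\theta_j)$ converge uniformly on $K_j$ to
Lipschitz functions $v_j$, and $y_j^\tau\to y_j^0\theta_j$ for some
$y^0\in\prod_jK_j$. In the limit,
\begin{equation}
\label{eq:limit}
	\sum_jv_j(y_j)\ge\tfrac12|b(y)|^2
	\quad\text{on }\prod_jK_j,\qquad
	\text{with equality at }y^0.
\end{equation}

The sum $\sum_j\int v_j^\tau\,d\rho_j^\tau$ is the maximal value of $\E F$.
Every coupling of the $\rho_j^\tau$ projects to a coupling of the $\rho_j$,
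and every coupling of the $\rho_j$ arises in this way. By Lemma
\ref{lem:cert}, the maximal value is therefore
$\frac12\E|b(\xi)|^2+O(\tau)$. Letting $\tau\downarrow0$ gives
$\sum_j\E v_j(\xi_j)=\frac12\E|b(\xi)|^2$. Thus equality holds in
\eqref{eq:limit} at $y=\xi$ almost surely.

Almost surely, $\xi_j$ is an interior point of $K_j$ at which $u_j$ and
$v_j$ are differentiable. Both $\sum_jv_j$ and $\sum_ju_j$ dominate
$\frac12|b|^2$ and touch it at $\xi$, so
$$
	v_j'(\xi_j)=\tfrac15\langle b(\xi),\theta_j\rangle=u_j'(\xi_j).
$$
As $\rho_j$ has a positive density on $K_j$, the Lipschitz function
$v_j-u_j$ is constant. These constants sum to zero, as we see by
evaluating at $\xi$. Equality at $y^0$ in \eqref{eq:limit} now reads
$\sum_ju_j(y_j^0)=\frac12|b(y^0)|^2$, and \eqref{eq:cert} forces
$p(b(y^0))=0$. This is impossible, as the second coordinate of $b(y^0)$
has modulus at most $\frac12$.
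\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Fix $\tau$ as in Lemma \ref{lem:gap}. Let $\mu_j$ be the image of
$\rho_j^\tau$ under dilation by $\alpha/(5\lambda_j)$. By \eqref{eq:tilt},
all the $\mu_j$ are strongly log-concave when $\alpha>0$ is small enough.
By Lemma \ref{lem:coupling}, their barycenter $\mu$ is the law of
$\frac\alpha5\sum_jY_j$ for a maximizing coupling $Y_j\sim\rho_j^\tau$.
Lemma \ref{lem:gap} shows that $\mu$ gives no mass to
$\{|x_2|\le\alpha/2\}$. The mean of $\mu$ is
$\alpha\,\E b(\xi)=\alpha\,\E X=0$, so both sides of this slab have
positive mass. A smooth function that takes different constant values on
the two sides shows that $C_P(\mu)=\infty$.
\end{proof}

\begin{rem}
Two further questions are not settled by our arguments. We do not know
whether $C_P(\mu)$ can be infinite, rather than merely unbounded, for
$k=3$ or $k=4$. Furthermore, all our examples are very thin in some
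directions. It remains possible that $C_P(\mu)$ is bounded in terms of
$\Lambda$ when the potentials of the $\mu_i$ satisfy
$I\le\nabla^2H_i\le\Lambda I$. By Theorem \ref{thm:sep} and Lemma
\ref{lem:lc}, any such bound must diverge as $\Lambda\to\infty$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC11}
M.~Agueh and G.~Carlier.
Barycenters in the Wasserstein space.
\emph{SIAM J. Math. Anal.}, 43:904--924, 2011.

\bibitem{AR23}
G.~Aishwarya and L.~Rotem.
New Brunn--Minkowski and functional inequalities via convexity of entropy.
Preprint arXiv:2311.05446, 2023.

\bibitem{Amm26}
B.~Ammari.
Sharp Gaussian Brunn--Minkowski inequalities.
Preprint arXiv:2611.22749, 2026.

\bibitem{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\emph{Analysis and geometry of Markov diffusion operators}.
Springer, 2014.

\bibitem{Bor75}
C.~Borell.
Convex set functions in $d$-space.
\emph{Period. Math. Hungar.}, 6:111--136, 1975.

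\bibitem{BL76}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems,
including inequalities for log concave functions, and with an application
to the diffusion equation.
\emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{Caf00}
L.~A. Caffarelli.
Monotonicity properties of optimal transportation and the FKG and related
inequalities.
\emph{Comm. Math. Phys.}, 214:547--563, 2000.

\bibitem{DGS23}
J.~Delon, N.~Gozlan, and A.~Saint-Dizier.
Generalized Wasserstein barycenters between probability measures living on
different subspaces.
\emph{Ann. Appl. Probab.}, 33, 2023.

\bibitem{GS98}
W.~Gangbo and A.~\'Swi\c{e}ch.
Optimal maps for the multidimensional Monge--Kantorovich problem.
\emph{Comm. Pure Appl. Math.}, 51:23--45, 1998.

\bibitem{Gig11}
N.~Gigli.
On H\"older continuity-in-time of the optimal transport map towards
measures along a curve.
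\emph{Proc. Edinb. Math. Soc.}, 54:401--409, 2011.

\bibitem{GMW26}
Gozlan, Malamut, and Waldspurger.
Preprint, 2026, as described in \cite[\S1]{Amm26}.

\bibitem{HZ26}
B.-X. Han and Z.-N. Zhu.
Sharp Poincar\'e interpolation along Wasserstein geodesics.
Preprint arXiv:2607.10769, 2026.

\bibitem{Kel84}
H.~G. Kellerer.
Duality theorems for marginal problems.
\emph{Z. Wahrsch. Verw. Gebiete}, 67:399--432, 1984.

\bibitem{KS94}
M.~Knott and C.~S. Smith.
On a generalization of cyclic monotonicity and distances among random
vectors.
\emph{Linear Algebra Appl.}, 199:363--371, 1994.

\bibitem{McC97}
R.~J. McCann.
A convexity principle for interacting gases.
\emph{Adv. Math.}, 128:153--179, 1997.

\bibitem{OV00}
F.~Otto and C.~Villani.
Generalization of an inequality by Talagrand and links with the
logarithmic Sobolev inequality.
\emph{J. Funct. Anal.}, 173:361--400, 2000.

\bibitem{SW16}
F.~Santambrogio and X.-J. Wang.
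Convexity of the support of the displacement interpolation:
counterexamples.
\emph{Appl. Math. Lett.}, 58:152--158, 2016.

\bibitem{WW16}
B.~Wang and R.~Wang.
Joint mixability.
\emph{Math. Oper. Res.}, 41:808--826, 2016.

\end{thebibliography}

\end{document}
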